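# Dipole Kakeya sets: above 2/3 and below 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R^2$ contain a unit distance in every direction. We prove that the packing, upper box and Assouad dimensions of $A$ are at least $(5+\sqrt5)/10=0.7236\ldots$. The best previous bound was $2/3$. We also construct a compact set of this kind with upper box dimension at most $0.748$. This gives a negative answer to the question of Shmerkin and Yu whether the least possible upper box dimension is $3/4$.

## 1. Introduction

A *dipole* is a pair $(x,y)\in\mathbb R^2\times\mathbb R^2$ with $|x-y|=1$. A bounded set $A\subset\mathbb R^2$ is a *dipole Kakeya set* if $A-A\supset S^1$. Recall that
$$\max\{\underline{\dim}_B A,\ \dim_P A\}\le\overline{\dim}_B A\le\dim_A A .$$

**Previous results.** Shmerkin and Yu [SY] proved that every dipole Kakeya set satisfies $\underline{\dim}_B A\ge 4/7$ and $\dim_A A\ge 2/3$. They gave one example with $\underline{\dim}_B A\le 2/3$ and another with $\overline{\dim}_B A=3/4$. They asked [SY, Problem 1.2] whether
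$$\inf\overline{\dim}_B A=\tfrac34\qquad\text{and}\qquad\inf\underline{\dim}_B A=\tfrac23 .$$
A recent preprint of Córdoba and Sun [CS] states the sharp bound $\underline{\dim}_B A\ge n(n-1)/(2n-1)$ in $\mathbb R^n$, which is $2/3$ in the plane. To my knowledge, no lower bound above $2/3$ was known even for the Assouad dimension, and no example had upper box dimension below $3/4$.

**New results.** We improve both bounds.

**Theorem 1.** *If $A\subset\mathbb R^2$ and $(A-A)\cap S^1$ has positive outer length, then $\dim_P A\ge(5+\sqrt5)/10$. In particular, every dipole Kakeya set satisfies*
$$\dim_A A\ \ge\ \overline{\dim}_B A\ \ge\ \frac{5+\sqrt5}{10}=0.7236\ldots$$

**Theorem 2.** *There is a compact dipole Kakeya set with $\overline{\dim}_B A\le 0.748$.*

So the infimum of the upper box dimension lies strictly between $2/3$ and $3/4$. We do not determine its exact value. Neither proof uses [CS]. Section 4 also contains a short independent proof of the planar bound $\underline{\dim}_B A\ge2/3$.

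**Methods and credit.** For Theorem 1 we encode a set of dipoles by a three-parameter entropy profile. This is an analogue for unit circles of the phase-space branching function of Cohen, Pohoata and Zakharov [CPZ]. The main step, Proposition 5, is an incidence inequality that needs no two-ends hypothesis. Its proof applies the Ren–Wang theorem on very short ranges of scales. The resulting local inequalities are combined by a sumset lemma in the spirit of Mann's theorem [M].

For Theorem 2 we divide the binary digits of the direction between the two ends of the dipole, which develops the arc-transfer construction of [SY]. At certain critical scales we insert a projective image of the standard Szemerédi–Trotter grid.

**The external input.** Logarithms are to base 2, and $|E|_r$ is the $r$-covering number of $E$. A nonempty bounded set $E$ is a *$(\Delta,t,K)$-set* if $|E\cap B(z,r)|_\Delta\le Kr^t|E|_\Delta$ for all $z$ and all $r\ge\Delta$. We identify a non-vertical line with its pair (slope, intercept).

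**Theorem RW** (Ren–Wang [RW, Theorem 4.1]). *Let $q\in(0,1]$, $t\in(0,2]$ and $\varepsilon>0$. There is $\eta>0$ such that the following holds for every $R\ge1$ and all sufficiently small $\Delta$. Let $E\subset B(0,R)$ be a $(\Delta,t,\Delta^{-\eta})$-set and let $\mathcal L\subset B(0,R)$ be a set of lines. Suppose that for each $z\in E$ there is a family $\mathcal L_z\subset\mathcal L$ of lines passing within $R\Delta$ of $z$, whose slopes form a $(\Delta,q,\Delta^{-\eta})$-set with $\Delta$-covering number at least $M$. Then*
$$|\mathcal L|_\Delta\ge M\Delta^{-\min\{t,(t+q)/2,1\}+\varepsilon}.$$

In [RW] this is stated for dyadic squares and tubes. To obtain the form above, rescale by a constant, shift each line of $\mathcal L_z$ by $O(\Delta)$ so that it contains $z$, and pigeonhole the sizes of the families.

## 2. The entropy profile

Let $A$ be bounded, and suppose that $(A-A)\cap S^1$ has positive outer length. For $\delta=2^{-N}$, choose a set $\Omega$ of $\sim\delta^{-1}$ dipoles in $A\times A$ whose directions are $\delta$-separated. The integer $N$ will tend to infinity along a subsequence of any prescribed sequence.

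Put $\Phi(x,y)=|x-y|^2-1$. For any four points,
$$\Phi(x,y')+\Phi(x',y)-\Phi(x,y)-\Phi(x',y')=2(x-x')\cdot(y-y').\tag{1}$$

Let $\mathcal D=\{(\alpha,\beta,\gamma)\in[0,1]^3:\gamma\le\alpha+\beta\}$, ordered coordinatewise. It is closed under the coordinatewise maximum $\vee$. For $\mu=(\alpha,\beta,\gamma)\in\mathcal D$, call two dipoles $(x,y)$ and $(x',y')$ *$\mu$-close* if
$$|x-x'|\lesssim\delta^\alpha,\qquad|y-y'|\lesssim\delta^\beta,\qquad|\Phi(x,y')|\lesssim\delta^\gamma .$$
By (1), we may replace $\Phi(x,y')$ by $\Phi(x',y)$ here. So the two ends play symmetric roles.

Let $\mathcal P_\mu$ be the partition of $\Omega$ that records:

- the square of the $\delta^\alpha$-grid containing $x$;
- the square of the $\delta^\beta$-grid containing $y$, whose centre we call $y_*$;
- the integer $\lfloor\delta^{-\gamma}\Phi(x,y_*)\rfloor$.

If $(x',y')$ is a dipole with $|x-x'|\lesssim\delta^\alpha$ and $|y_*-y'|\lesssim\delta^\beta$, then (1) gives
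$$\Phi(x,y_*)-\Phi(x',y_*)=\Phi(x,y')+O(\delta^{\alpha+\beta}).\tag{2}$$
Hence dipoles in one cell of $\mathcal P_\mu$ are $\mu$-close, and the dipoles that are $\mu$-close to a given one meet $O(1)$ cells. This has two consequences.

(a) Each cell of either of the partitions $\mathcal P_\mu\vee\mathcal P_\nu$ and $\mathcal P_{\mu\vee\nu}$ meets $O(1)$ cells of the other.

(b) If $\nu\le\mu$, then each cell of $\mathcal P_\mu$ meets $O(1)$ cells of $\mathcal P_\nu$, and each cell of $\mathcal P_\nu$ meets $O(\delta^{-5\|\mu-\nu\|_\infty})$ cells of $\mathcal P_\mu$. For the last claim, count the two squares first and then use (2).

**Uniformization.** Consider any $k$ partitions of $\Omega$, and put $L=1+\log\#\Omega$. By pigeonholing, there is a subset of size at least $L^{-k}\#\Omega$ that meets only cells of the $i$-th partition with size in some range $[d_i,2d_i)$, for each $i$. There are at most $\#\Omega/d_i$ such cells. From this subset, repeatedly delete any cell of the $i$-th partition, for any $i$, in which fewer than $d_i/(2kL^k)$ elements remain. At most half of the subset is deleted. In what is left, the nonempty cells of each partition have equal size up to a factor $4kL^k$.

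Apply this to all joins of three partitions $\mathcal P_\mu$ with $\mu\in\mathcal D\cap2^{-j}\mathbb Z^3$, where $j=j(N)\to\infty$ so slowly that $k\le\sqrt N$. We obtain $\Omega'\subset\Omega$ with $\#\Omega'=\delta^{-1+o(1)}$. From now on all cells are taken in $\Omega'$.

Let $H$ denote entropy for the uniform probability measure on $\Omega'$. By (b), after passing to a subsequence, the limit
$$F(\mu)=\lim N^{-1}H(\mathcal P_\mu)$$
exists for every $\mu\in\mathcal D$. We call $F$ the *profile*, and write $F(\mu\mid\nu)=F(\mu\vee\nu)-F(\nu)$.

For fixed dyadic rational $\mu_1,\mu_2,\mu_3$, every nonempty cell of $\mathcal P_{\mu_1}\vee\mathcal P_{\mu_2}\vee\mathcal P_{\mu_3}$ has mass $\delta^{F(\mu_1\vee\mu_2\vee\mu_3)+o(1)}$. Therefore
$$\text{each nonempty cell of }\mathcal P_{\mu_1}\vee\mathcal P_{\mu_2}\text{ meets }\delta^{-F(\mu_3\mid\mu_1\vee\mu_2)+o(1)}\text{ cells of }\mathcal P_{\mu_3}.\tag{3}$$

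**Lemma 3.** *The profile has the following properties, as well as their mirror images under exchange of the first two coordinates.*

- **(F1)** *$F$ is Lipschitz and nondecreasing, $F(0,0,0)=0$, and $F(\mu\mid\nu)$ is nonincreasing in $\nu$.*
- **(F2)** *$F(\alpha,\beta,\gamma)=F(\alpha,\beta,0)$ if $\gamma\le\max\{\alpha,\beta\}$.*
- **(F3)** *$F(\alpha',\beta,\gamma)-F(\alpha,\beta,\gamma)\le\alpha'-\alpha$ if $\alpha\le\alpha'\le\gamma$.*
- **(F4)** *$F(\gamma,\gamma,0)\ge\gamma$.*

*Proof.* (F1) follows from (a), (b), the boundedness of $A$, and the fact that conditioning reduces entropy.

(F2) holds because $|\Phi(x,y')|\lesssim\min\{|x-x'|,|y-y'|\}$ for any two dipoles in $A\times A$.

For (F3), the points $x$ coming from one cell of $\mathcal P_{(\alpha,\beta,\gamma)}$ lie in a $\delta^\alpha$-square and within $O(\delta^\gamma)$ of a unit circle. So they meet $O(\delta^{\alpha-\alpha'})$ squares of the $\delta^{\alpha'}$-grid. Now use (a).

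For (F4), the directions are $\delta$-separated, so a cell of $\mathcal P_{(\gamma,\gamma,0)}$ contains $O(\delta^{\gamma-1})$ dipoles. ∎

For $\alpha,\beta,m\ge0$ with $\alpha+\beta+m\le1$, put $G(\alpha,\beta)=F(\alpha,\beta,\alpha+\beta)$ and
$$r(\alpha,\beta;m)=G(\alpha+m,\beta)+G(\alpha,\beta+m)-G(\alpha,\beta)-F(\alpha+m,\beta+m,\alpha+\beta+m).$$
By (F1), $r\ge0$.

**Lemma 4.** *For $q\in(0,1]$, $t\in(0,2]$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $0<m\le\min\{\alpha,\beta\}$, that $\alpha+\beta+m\le1$, and that for all $k\in[0,m]$,*
$$G(\alpha+k,\beta)-G(\alpha,\beta)\ge tk-\eta m,$$
$$F(\alpha+m,\beta+k,\alpha+\beta+m)-G(\alpha+m,\beta)\ge qk-\eta m .$$
*Then $r(\alpha,\beta;m)\ge(\min\{t,(t+q)/2,1\}-\varepsilon)m$.*

*Proof.* By continuity, after decreasing $\eta$, it suffices to treat dyadic rational $\alpha,\beta,m$. Put $\Delta=\delta^m$. Fix a cell $B$ of $\mathcal P_{(\alpha,\beta,\alpha+\beta)}$ and a dipole $(x^\circ,y^\circ)\in B$. Choose orthonormal coordinates in which $y^\circ-x^\circ=(0,1)$.

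For $(x,y)\in B$, write $x-x^\circ=(u_1,u_2)$ and $y-y^\circ=(v_1,v_2)$. Both
$$\Phi(x,y^\circ)=u_1^2+u_2^2-2u_2\quad\text{and}\quad\Phi(x^\circ,y)=v_1^2+v_2^2+2v_2$$
are $O(\delta^{\alpha+\beta})$. Since $m\le\min\{\alpha,\beta\}$, it follows that $u_2=O(\delta^{\alpha+m})$ and $v_2=O(\delta^{\beta+m})$. Define the bounded quantities
$$U=\frac{u_1}{\delta^\alpha},\qquad S=\frac{\Phi(x,y^\circ)}{2\delta^{\alpha+\beta}},\qquad V=\frac{v_1}{\delta^\beta},\qquad T=-\frac{\Phi(x^\circ,y)}{2\delta^{\alpha+\beta}} .$$
Associate to $(x,y)$ the point $(U,S)$ and the line with slope $V$ and intercept $T$. For two dipoles $(x,y),(x',y')\in B$, identity (1) gives
$$\Phi(x,y')=2\delta^{\alpha+\beta}\big(S-V'U-T'+O(\Delta)\big).$$
In particular, the point of each dipole is within $O(\Delta)$ of its line. It also follows that, for $0\le k\le m$, two dipoles of $B$ are:

- $(\alpha+k,\beta,\alpha+\beta+k)$-close exactly when their points are $O(\delta^k)$ apart;
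- $(\alpha,\beta+m,\alpha+\beta+m)$-close exactly when their lines are $O(\Delta)$ apart;
- $(\alpha+m,\beta+k,\alpha+\beta+m)$-close exactly when their points are $O(\Delta)$ apart and their slopes are $O(\delta^k)$ apart.

Let $E$ and $\mathcal L$ be the sets of points and lines of the dipoles in $B$. For $z\in E$, choose a dipole of $B$ with point $z$. Let $\mathcal L_z$ consist of the lines of the dipoles of $B$ that share its cell of $\mathcal P_{(\alpha+m,\beta,\alpha+\beta+m)}$.

By (3), for dyadic rational $k$, the part of $E$ in any $\delta^k$-ball has $\Delta$-covering number at most
$$\delta^{G(\alpha+k,\beta)-G(\alpha,\beta)-o(1)}|E|_\Delta .$$
Using a fine finite net of values of $k$, we see that $E$ is a $(\Delta,t,\Delta^{-2\eta})$-set for large $N$. In the same way, the second hypothesis shows that the slopes of each $\mathcal L_z$ form a $(\Delta,q,\Delta^{-2\eta})$-set. By (3), their covering number is
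$$\delta^{-F(\alpha+m,\beta+m,\alpha+\beta+m)+G(\alpha+m,\beta)+o(1)},$$
while $|\mathcal L|_\Delta=\delta^{-G(\alpha,\beta+m)+G(\alpha,\beta)+o(1)}$. The second number divided by the first is $\delta^{-r(\alpha,\beta;m)+o(1)}$. Apply Theorem RW and let $N\to\infty$. ∎

## 3. An incidence inequality

Put $J(u,v)=F(u,v,0)$ and
$$I(\gamma)=J(\gamma,0)+J(0,\gamma)-J(\gamma,\gamma).$$
Thus $J(u,v)$ is the normalized joint entropy of $x$ at scale $\delta^u$ and $y$ at scale $\delta^v$. The quantity $I(\gamma)\ge0$ is the normalized mutual information of the two ends at scale $\delta^\gamma$.

**Proposition 5.** *Let $0<\tau\le1$. If $J(u,v)\ge\tau(u+v)$ for all $u,v\in[0,1]$, then $I(\gamma)\ge\tau\gamma$ for all $\gamma\in[0,1]$.*

### 3.1. A minorant of the mutual information

For $0\le\alpha\le\alpha'\le\gamma\le1$, define
$$d_\gamma(\alpha,\alpha')=F\big((\alpha',0,0)\mid(\alpha,\gamma-\alpha,\gamma)\big)=F(\alpha',\gamma-\alpha,\gamma)-G(\alpha,\gamma-\alpha).$$
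Symmetrically, define $d^*_\gamma(\beta,\beta')=F(\gamma-\beta,\beta',\gamma)-G(\gamma-\beta,\beta)$.

By (F1) and (F3), $d_\gamma(\alpha,\alpha')$ lies in $[0,\alpha'-\alpha]$ and is nonincreasing in $\gamma$. Since $(\alpha',\gamma-\alpha,\gamma)\ge(\alpha',\gamma-\alpha',\gamma)$, (F1) also gives
$$d_\gamma(\alpha,\alpha'')\le d_\gamma(\alpha,\alpha')+d_\gamma(\alpha',\alpha'')\qquad(\alpha\le\alpha'\le\alpha'').$$

Let $P_\gamma(\alpha)$ be the supremum of $\sum_i d_\gamma(\alpha_i,\alpha_{i+1})$ over all finite partitions of $[0,\alpha]$. By subadditivity, $P_\gamma(\alpha')-P_\gamma(\alpha)$ is the corresponding supremum over partitions of $[\alpha,\alpha']$. So $P_\gamma$ is nondecreasing and 1-Lipschitz, and its increments are nonincreasing in $\gamma$.

Define $Q_\gamma$ from $d^*_\gamma$ in the same way. Let $p_\gamma,q_\gamma\in[0,1]$ be the derivatives of $P_\gamma,Q_\gamma$, set equal to $0$ where they do not exist. If $\gamma\le n$, then
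$$p_\gamma\ge p_n\quad\text{and}\quad q_\gamma\ge q_n\qquad\text{a.e. on }[0,\gamma].\tag{4}$$

We need the standard metric differentiation property: for each $\gamma$ and a.e. $\alpha\in(0,\gamma)$, as $m\to0$,
$$d_\gamma(\alpha_1,\alpha_2)=p_\gamma(\alpha)(\alpha_2-\alpha_1)+o(m)\quad\text{uniformly for }\alpha-m\le\alpha_1\le\alpha_2\le\alpha+m.\tag{5}$$
To prove it, consider the defect $e([\alpha_1,\alpha_2])=P_\gamma(\alpha_2)-P_\gamma(\alpha_1)-d_\gamma(\alpha_1,\alpha_2)$. It is nonnegative and superadditive, hence monotone under inclusion. Fix $\varepsilon,\varepsilon'>0$, and take a partition of $[0,\gamma]$ with total defect less than $\varepsilon\varepsilon'$. Consider intervals $W$ that lie inside intervals of this partition and satisfy $e(W)>\varepsilon|W|$. Any disjoint family of them has total length less than $\varepsilon'$. Since $\varepsilon'$ is arbitrary, the Vitali covering theorem shows that the points lying in arbitrarily short intervals with $e(W)>\varepsilon|W|$ form a null set. Together with the a.e. differentiability of $P_\gamma$, this proves (5). The same holds for $d^*_\gamma$ and $q_\gamma$.

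From the definitions,
$$G(\alpha',\gamma-\alpha')-G(\alpha,\gamma-\alpha)=d_\gamma(\alpha,\alpha')-d^*_\gamma(\gamma-\alpha',\gamma-\alpha).$$
Summing over partitions and taking suprema shows that
$$C(\gamma):=G(\alpha,\gamma-\alpha)-P_\gamma(\alpha)-Q_\gamma(\gamma-\alpha)\tag{6}$$
does not depend on $\alpha\in[0,\gamma]$. Taking $\alpha=\gamma$ and using (F2), we get
$$C(\gamma)\le G(\gamma,0)-d_\gamma(0,\gamma)=I(\gamma).\tag{7}$$
If $u,v\le\gamma\le u+v$, then $F(u,v,\gamma)=G(\gamma-v,v)+d_\gamma(\gamma-v,u)$. Hence
$$J(u,v)\le C(\gamma)+P_\gamma(u)+Q_\gamma(v)\qquad(u,v\le\gamma\le u+v).\tag{8}$$

For $0\le a<1/2$ and $\gamma\in[2a,1]$, put $C_a(\gamma)=C(\gamma)+P_\gamma(a)+Q_\gamma(a)$. Only $C_0=C$ is needed for Theorem 1.

**Lemma 6.** *The function $C_a$ is nondecreasing. Fix $n\le1$. For a.e. $(\alpha,\gamma)$ with $\gamma\le n$, $a<\alpha<\gamma-a$ and $p_n(\alpha)q_n(\gamma-\alpha)>0$, we have*
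$$C_a'(\gamma)\ge\min\{1,\ p_n(\alpha)+q_n(\gamma-\alpha)\}.$$

*Proof.* Let $\alpha,\beta\ge a$ and $\gamma=\alpha+\beta+m$. Use (6) at the points $(\alpha+m,\beta)$ and $(\alpha,\beta)$. Since the increments of $P_\gamma$ and $Q_\gamma$ are nonincreasing in $\gamma$,
$$C_a(\gamma)-C_a(\gamma-m)\ge G(\alpha+m,\beta)-G(\alpha,\beta)-\big(P_\gamma(\alpha+m)-P_\gamma(\alpha)\big).\tag{9}$$
By (F1), $d_\gamma(\alpha_1,\alpha_2)\le G(\alpha_2,\beta)-G(\alpha_1,\beta)$ whenever $[\alpha_1,\alpha_2]\subset[\alpha,\alpha+m]$. So the right side of (9) is nonnegative, and $C_a$ is nondecreasing.

Now fix $\gamma$ at which $C_a$ is differentiable. Fix $\alpha\in(a,\gamma-a)$ such that (5) holds at $\alpha$ and its mirror image holds at $\gamma-\alpha$. Suppose that $p=p_\gamma(\alpha)$ and $q=q_\gamma(\gamma-\alpha)$ are both positive. Put $\beta_m=\gamma-\alpha-m$ and
$$\kappa=\inf_{0<\theta\le1}\ \liminf_{m\to0}\frac{r(\alpha,\beta_m;\theta m)}{\theta m}\ \ge0 .$$
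The definitions give the identity
$$G(\alpha+k,\beta)-G(\alpha,\beta)=r(\alpha,\beta;k)+d_{\alpha+\beta+k}(\alpha,\alpha+k).\tag{10}$$
By (5), (9) and (10), $C_a'(\gamma)\ge\kappa$. We claim that $\kappa\ge\min\{1,p+q\}$.

Assume $\kappa<1$. Since $r$ is Lipschitz, $r(\alpha,\beta_m;k)\ge\kappa k-o(m)$ uniformly for $0\le k\le m$. So (10), (5) and the monotonicity of $d$ in its subscript give
$$G(\alpha+k,\beta_m)-G(\alpha,\beta_m)\ge(\kappa+p)k-o(m).$$
Fix $\theta\in(0,1]$ and put $m'=\theta m$. For $0\le k\le m'$,
$$F(\alpha+m',\beta_m+k,\alpha+\beta_m+m')-G(\alpha+m',\beta_m)\ge d^*_\gamma(\beta_m,\beta_m+k)=qk-o(m).$$
For small $m$ we may therefore apply Lemma 4 with $m'$ in place of $m$, with $t=\kappa+p\le2$, and with any fixed $\varepsilon>0$. Since $\theta$ and $\varepsilon$ are arbitrary,
$$\kappa\ge\min\{\kappa+p,\ (\kappa+p+q)/2,\ 1\}.$$
As $p>0$ and $\kappa<1$, this forces $\kappa\ge p+q$. The claim is proved, and the lemma follows from (4) and Fubini's theorem. ∎

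### 3.2. A sumset lemma

**Lemma 7.** *Let $p,q:[0,L]\to[0,1]$ be measurable, with essential supports $S\ni0$ and $T\ni L$. Let $0<\sigma<1$, and let $\psi\ge0$ satisfy $\int_0^w\psi\le\sigma w$ for all $w\in[0,L]$. Suppose that*
$$\psi(y-x)\ge\min\{1,p(x)+q(y)\}$$
*for a.e. $(x,y)$ with $x<y$ and $p(x)q(y)>0$. Then $\int_0^L(p+q)\le\sigma L$.*

*Proof.* For $x\le z\le y$ we have
$$\int_z^y q\le\int_0^{y-z}\psi\quad\text{if }z\in S,\qquad\qquad\int_x^z p\le\int_{y-z}^{y-x}\psi\quad\text{if }y\in T.\tag{11}$$
Indeed, by Fubini's theorem the first inequality holds for a.e. $z$ with $p(z)>0$, and the second holds for a.e. $y$ with $q(y)>0$. Both extend to the essential supports by continuity.

We first show that $p+q\le\sigma$ a.e. on $S\cap T$. Let $z\in S\cap T\cap(0,L)$ be a Lebesgue point of both $p$ and $q$. By (11), $p(z)\le\sigma$ and $q(z)\le\sigma$. This suffices if one of the two vanishes.

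Otherwise, fix $0<\varepsilon<\min\{p(z),q(z)\}$. For every small $w$, the set of $x\in[z-w,z]$ with $p(x)>p(z)-\varepsilon$ and $q(x+w)>q(z)-\varepsilon$ has positive measure. Hence $\psi(w)\ge\min\{1,p(z)+q(z)-2\varepsilon\}$ for a.e. small $w$. Since $\sigma<1$, we get $p(z)+q(z)\le\sigma$.

Call $[t,s]$ a *gap* if $t<s$, $t\in T$, $s\in S$, and $(t,s)$ misses $S\cup T$. Let $K$ be the union of $\{0,L\}$, $S\cap T$ and all gaps. Then $p+q\le\sigma$ a.e. on $K$. The set $K$ is closed, because a limit of points from distinct gaps lies in $S\cap T$.

Every interval $[t,s]$ with $t\in T$ and $s\in S$ meets $K$. To see this, take $t'=\max(T\cap[t,s])$ and $s'=\min(S\cap[t',s])$. Then either $t'=s'\in S\cap T$, or $[t',s']$ is a gap.

Let $(x,y)$ be a component of $[0,L]\setminus K$. By the definition of $K$, we have $x\in S$ and $y\in T$. Put $z=\sup(S\cap[x,y))\in S$. Then $p=0$ a.e. on $(z,y)$. By the previous paragraph $T$ misses $(x,z)$, so $q=0$ a.e. there. Now (11) gives
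$$\int_x^y(p+q)=\int_x^zp+\int_z^yq\le\int_0^{y-x}\psi\le\sigma(y-x).$$
Sum over all components and add the integral over $K$. ∎

### 3.3. Proof of Proposition 5

Suppose the conclusion fails. By (7), there are $0<\sigma<\tau$ and $\varepsilon>0$ such that $C(\gamma)\le\sigma\gamma-\varepsilon$ for some $\gamma$. Let $n$ be the infimum of all such $\gamma$. Since $C$ is nondecreasing, $C(n)\le\sigma n-\varepsilon$. Since $C(0)=0$, we have $n>0$. By the minimality of $n$,
$$\int_{n-w}^nC'\le C(n)-C(n-w)\le\sigma w\qquad(0\le w\le n).\tag{12}$$
Let $a$ and $b$ be the largest zeros of $P_n$ and $Q_n$ in $[0,n]$.

If $a+b\ge n$, then (8) gives $J(a,b)\le C(n)<\tau(a+b)$, contrary to the hypothesis.

Otherwise, put $L=n-a-b>0$, and define on $[0,L]$
$$p(x)=p_n(a+x),\qquad q(y)=q_n(n-a-y),\qquad\psi(w)=C'(n-w).$$
The hypotheses of Lemma 7 hold by the choice of $a$ and $b$, by (12), and by Lemma 6 for $C_0=C$. Hence $P_n(n-b)+Q_n(n-a)\le\sigma L$. With $u=n-b$ and $v=n-a$, inequality (8) gives
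$$J(u,v)\le\sigma n+\sigma L=\sigma(u+v)<\tau(u+v),$$
again contrary to the hypothesis. ∎

## 4. The lower bounds

**Proof of Theorem 1.** We may assume $\dim_PA<1$. Let $\dim_PA<s<1$. Cover $A$ by countably many bounded sets $A_i$ with $\overline{\dim}_BA_i<s$. For some $i,j$, the set $(A_i-A_j)\cap S^1$ has positive outer length. Replacing $A$ by $A_i\cup A_j$, we may assume that $A$ is bounded and $|A|_r\lesssim r^{-s}$ for $r\le1$.

Take a profile of $A$. It satisfies $J(\gamma,0)\le s\gamma$, $J(0,\gamma)\le s\gamma$ and $J(\gamma,\gamma)\ge\gamma$. Put
$$e=1-s,\qquad\sigma=\inf_{0<\gamma\le1}I(\gamma)/\gamma .$$
Then $0\le\sigma\le2s-1=1-2e$. Moreover,
$$J(\gamma,0)=I(\gamma)+\big(J(\gamma,\gamma)-J(0,\gamma)\big)\ge(\sigma+e)\gamma,$$
and likewise $J(0,\gamma)\ge(\sigma+e)\gamma$.

For $u\le v$, property (F1) now gives two bounds:
$$J(u,v)\ge J(0,v)\ge(\sigma+e)v,$$
$$J(u,v)\ge J(u,0)+\big(J(v,v)-J(v,0)\big)\ge(\sigma+e)u+ev .$$
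Average them with weights $\sigma/(2\sigma+e)$ and $(\sigma+e)/(2\sigma+e)$. This yields
$$J(u,v)\ge\tau(u+v),\qquad\tau=\frac{(\sigma+e)^2}{2\sigma+e}.$$
By symmetry the same holds for $u\ge v$. Also $0<\tau\le\sigma+e\le1$.

Proposition 5 gives $\sigma\ge\tau$, that is, $\sigma^2-\sigma e-e^2\ge0$. Therefore
$$\frac{1+\sqrt5}2\,e\le\sigma\le1-2e .$$
It follows that $e\le(5-\sqrt5)/10$, so $s\ge(5+\sqrt5)/10$. ∎

The next statement is the planar case of the bound in [CS], and we do not claim it as new. The argument in [CS] bounds the number of common neighbours of two distinct $\delta$-squares by a constant. That step appears to need a transversality hypothesis, because two unit annuli of width $\delta$ whose centres are a small distance $d\gg\delta$ apart share about $1/d$ squares. We therefore record an independent proof.

**Proposition 8.** *Every dipole Kakeya set satisfies $\underline{\dim}_BA\ge2/3$.*

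*Proof.* Let $s>\underline{\dim}_BA$, and take a profile along scales with $|A|_\delta\le\delta^{-s}$. Then $J(1,0),J(0,1)\le s$, and $C(1)\le2s-1$ by (7). Let $a,b$ be the largest zeros of $P_1,Q_1$. By symmetry, assume $a\le b$.

If $a\ge1/2$, then (8) and (F4) give $C(1)\ge1/2$, so $s\ge3/4$.

If $a<1/2$, then $C_a(2a)=G(a,a)\ge a$ and $C_a(1)=C(1)$. By Lemma 6, for a.e. $\alpha\in(a,1-a)$ with $p_1(\alpha)>0$,
$$C(1)\ge a+\int_{\alpha+a}^1q_1(\gamma-\alpha)\,d\gamma=a+Q_1(1-\alpha).$$
Such $\alpha$ exist arbitrarily close to $a$, so $Q_1(1-a)\le2s-1-a$. By (F4), (8) and (6),
$$1-a\le J(1,1-a)\le C(1)+P_1(1)+Q_1(1-a)=J(1,0)+Q_1(1-a)\le3s-1-a .$$
Thus $s\ge2/3$. ∎

## 5. Proof of Theorem 2

This section is independent of Sections 2–4. We identify $\mathbb R^2$ with $\mathbb C$.

### 5.1. A density pattern

Let $\lambda=1.55$. Define $\rho$ on $[60\lambda,60\lambda^2)=[93,144.15)$ as follows.

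| interval | $[93,97.65)$ | $[97.65,100.75)$ | $[100.75,117)$ | $[117,125)$ | $[125,132)$ | $[132,144.15)$ |
|---|---|---|---|---|---|---|
| $\rho$ | $0$ | $1$ | $0$ | $1/4$ | $513/700$ | $0$ |

Extend $\rho$ to $(0,\infty)$ by the rule $\rho(\lambda t)=1-\rho(t)$. Since $63\lambda=97.65$, $65\lambda=100.75$ and $55\lambda^2>132$,
$$\rho=0\text{ on }(55,60),\qquad\rho=1\text{ on }(60,63),\qquad\rho=0\text{ on }(63,65).\tag{13}$$
Put $Y(s,t)=\int_s^t\rho$ and $X(s,t)=\int_s^t(1-\rho)$. Then $Y(\lambda s,\lambda t)=\lambda X(s,t)$ and $X(\lambda s,\lambda t)=\lambda Y(s,t)$.

**Lemma 9.** *For $60+60/\lambda\le t\le153=60+60\lambda$:*

1. $Y(60,t)\ge0.252\,t$;
2. $X(t-60,t)\ge0.252\,t$ *if* $t\notin(119,121)$;
3. $X(60,t)+1-(t-120)_+\ge0.252\,t$ *if* $t\in[119,121]$.

*Proof.* We have $Y(93,144.15)=3.1+2+5.13=10.23$, so $Y(60,93)=33-10.23/\lambda=26.4$. All other values follow from the definition and the scaling rule.

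The functions are piecewise affine, and can change slope only where $t$ or $t-60$ is a discontinuity of $\rho$. The table lists all these points except $t=120$, together with the ends of the ranges. Entries are rounded to three decimals, and the row $t=125$ is exact.

| $t$ | $0.252\,t$ | $Y(60,t)$ | $X(t-60,t)$ |
|---|---|---|---|
| $60+60/\lambda$ | 24.875 | 27.460 | 28.282 |
| $60+63/\lambda$ | 25.363 | 29.395 | 26.347 |
| $100.75$ | 25.389 | 29.5 | 26.347 |
| $60+65/\lambda$ | 25.688 | 29.5 | 27.532 |
| $60+117/\lambda^2$ | 27.392 | 29.5 | 27.532 |
| $60+125/\lambda^2$ | 28.231 | 29.5 | 28.365 |
| $60+132/\lambda^2$ | 28.966 | 29.5 | 30.5 |
| $117$ | 29.484 | 29.5 | 30.5 |
| $119$ | 29.988 | 30 | 30 |
| $121$ | 30.492 | 30.5 | 30.5 |
| $123$ | 30.996 | 31 | 32 |
| $125$ | 31.5 | 31.5 | 31.5 |
| $132$ | 33.264 | 36.63 | 33.37 |
| $60+117/\lambda$ | 34.142 | 36.63 | 36.854 |
| $60+125/\lambda$ | 35.443 | 36.63 | 40.725 |
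| $144.15$ | 36.326 | 36.63 | 41.661 |
| $60+132/\lambda$ | 36.581 | 37.641 | 40.92 |
| $63\lambda^2$ | 38.142 | 43.838 | 40.92 |
| $153$ | 38.556 | 43.838 | 42.563 |

This proves parts 1 and 2. At $t=119,120,121$, the left side of part 3 equals $30$, $30.75$, $30.5$, and the right side equals $29.988$, $30.24$, $30.492$. ∎

The inequality in part 2 fails at $t=120$. The grid in §5.3 is there to cover this range of scales.

### 5.2. Digits

Put $n_k=\lfloor60\lambda^k\rfloor$ and $\ell_k=\lfloor\lambda^k\rfloor$. Give a positive integer $j$ colour 1 if $\lfloor Y(0,j)\rfloor>\lfloor Y(0,j-1)\rfloor$, and colour 0 otherwise.

For $k\ge2$, the intervals $(n_k-5\ell_k,n_k+5\ell_k]$ are pairwise disjoint and lie in $(n_{k-1},n_{k+1}]$. By (13), after recolouring $O(1)$ integers in each of them, we may assume that:

- the blocks $(n_k-5\ell_k,n_k]$ and $(n_k+3\ell_k,n_k+5\ell_k]$ have colour $k\bmod2$;
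- the *special block* $(n_k,n_k+3\ell_k]$ has the other colour.

Let $c_0(s,t)$ and $c_1(s,t)$ count the integers of each colour in $(s,t]$. For $t\ge2$,
$$c_0(s,t)=X(s,t)+O(\log t),\qquad c_1(s,t)=Y(s,t)+O(\log t).\tag{14}$$

When $k\ge2$ is fixed, we write $n=n_k$, $\ell=\ell_k$, $K=2^{\ell-1}\ge2$ and $M=2^{4\ell+1}$. Put
$$v_w=\frac{Kw}{M-w},\qquad w=0,1,\dots,M/K=2^{3\ell+2}.$$
Then $v_0=0$, $v_{M/K}>1$, and
$$0<v_{w+1}-v_w=\frac{KM}{(M-w)(M-w-1)}\le\frac{4K}M=2^{-3\ell}.$$
So a greedy algorithm expands every $\theta\in[0,1)$ as $\theta=\sum_{j\ge1}\theta_j$, with $\theta_j\ge0$ and $\sum_{j>m}\theta_j<2^{-m}$ for all $m$, where:

- $\theta_j\in\{0,2^{-j}\}$ outside the special blocks;
- in the $k$-th special block, $\theta_{n+1}=2^{-n}v_w$ for some $w<M/K$, and the other terms vanish.

By the *colour-$c$ data up to $m$* we mean the list of the $\theta_j$ of colour $c$ with $j\le m$, with one exception: if $m$ cuts a special block of that colour, its first term is recorded only to within $2^{-m}$. These data take at most $2^{c_c(0,m)+O(\log m)}$ values. They determine every partial sum of the colour-$c$ terms, and their full sum, to within $O(2^{-m})$.

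### 5.3. The dipoles

Define
$$\zeta_m=\exp\Big(i\sum_{j\le m,\ \text{colour }0}\theta_j\Big),\qquad\xi_m=\exp\Big(i\sum_{j\le m,\ \text{colour }1}\theta_j\Big),$$
and let $\zeta,\xi$ be their limits. Then $\zeta\xi=e^{i\theta}$. Also $|\zeta_{m'}-\zeta_m|\le2^{-m}$ and $|\xi_{m'}-\xi_m|\le2^{-m}$ for $m\le m'\le\infty$.

Put $T_0=\zeta_{n_1}\xi$ and $T_1=\xi_{n_2}(\zeta-\zeta_{n_1})$. For $k\ge2$, put
$$T_k=\begin{cases}(\zeta_{n_{k+1}}-\zeta_{n_{k-1}})(\xi-\xi_{n_k}),&k\text{ even},\\(\xi_{n_{k+1}}-\xi_{n_{k-1}})(\zeta-\zeta_{n_k}),&k\text{ odd}.\end{cases}$$
By induction, for even $k\ge2$ we have $\zeta\xi-\sum_{j<k}T_j=(\zeta-\zeta_{n_{k-1}})(\xi-\xi_{n_k})$, and symmetrically for odd $k$. Hence $\sum_kT_k=e^{i\theta}$.

Next we define corrections $W_k$. Let $k\ge2$ be even, and let $v_w$ be the value used in the $k$-th special block. Since $KM=2^{5\ell}$, we can write
$$\sum_{n-5\ell<j\le n}\theta_j=2^{-(n-5\ell)}u,\qquad u=\frac{aM+b}{KM},$$
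with integers $0\le a<K$ and $0\le b<M$. The numbers $v_w$ were chosen for the identity
$$u\,v_w=\frac{b+aw}{M-w}-\frac bM.\tag{15}$$
The saving is that $u$ takes $2^{5\ell}$ values, whereas for fixed $w$ the integer $b+aw\in[0,2M)$ takes only $O(2^{4\ell})$ values.

Put
$$\Gamma=2^{-(2n-5\ell)}\zeta_{n-5\ell}\,\xi_n,\qquad W_k=\Gamma\,b/M .$$
Taylor expansion and (15) give
$$(\zeta_n-\zeta_{n-5\ell})(\xi_{n+3\ell}-\xi_n)=W_k-\Gamma\,\frac{b+aw}{M-w}+O\big(2^{-(3n-10\ell)}\big).\tag{16}$$
For odd $k\ge3$, define $W_k$ in the same way with $\zeta$ and $\xi$ exchanged. Put $W_0=W_1=0$. Each $W_k$ depends only on the $\theta_j$ with $j\le n_k$. For $k\ge2$ we have $|T_k|,|W_k|\le2^{-n_{k-1}-n_k}$.

Finally, set
$$y(\theta)=\sum_{k\text{ even}}(T_k-W_k)+\sum_{k\text{ odd}}W_k,\qquad -x(\theta)=\sum_{k\text{ odd}}(T_k-W_k)+\sum_{k\text{ even}}W_k .$$
Then $y(\theta)-x(\theta)=e^{i\theta}$. Let $A_0$ be the bounded set of all $x(\theta)$ and $y(\theta)$ with $\theta\in[0,1)$.

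### 5.4. Covering numbers

We claim that
$$\log|A_0|_{2^{-m}}\le0.748\,m+O(\log m).\tag{17}$$
Given a large integer $m$, choose $k$ with $n_{k-1}+n_k\le m\le n_k+n_{k+1}$. We assume that $k$ is even. For odd $k$, exchange the two colours and exchange $y$ with $-x$.

Put $t=m/\lambda^k$. Up to an error $O(\lambda^{-k})$, this lies in the range of Lemma 9. With the same accuracy, $m=2n-\ell,\ 2n,\ 2n+\ell$ correspond to $t=119,\ 120,\ 121$. These roundings change the estimates below by $O(1)$. The terms $T_j,W_j$ with $j>k$ sum to $O(2^{-m})$ and can be ignored.

**The points $x(\theta)$.** The remaining terms are determined to within $O(2^{-m})$ by the colour-0 data up to $m$ and the colour-1 data up to $n$. Up to $O(\log m)$, the number of bits needed is
$$m-c_1(n,m)=m-\lambda^kY(60,t)+O(\log m).$$
By Lemma 9(1), this is at most $0.748\,m+O(\log m)$.

**The points $y(\theta)$.** All remaining terms other than $T_k-W_k$ are determined to within $O(2^{-m})$ by the colour-1 data up to $m$ and the colour-0 data up to $n_{k-1}$. For $T_k-W_k$ there are two cases.

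*Case 1: $m\le2n-5\ell$ or $m\ge2n+\ell$.* Record the colour-1 data up to $m$, and the colour-0 data up to $m-n\ge n_{k-1}$. Since $|\xi-\xi_n|\le2^{-n}$, these determine $T_k$ to within $O(2^{-m})$. In the first range $|W_k|\le2^{-m}$, and in the second range $W_k$ is determined exactly. Up to $O(\log m)$, the number of bits needed is
$$m-c_0(m-n,m)=m-\lambda^kX(t-60,t)+O(\log m).\tag{18}$$
By Lemma 9(2), this is at most $0.748\,m+O(\log m)$.

*Case 2: $2n-5\ell<m<2n+\ell$.* The colouring gives $\zeta_n=\zeta_{n+3\ell}$ and $\xi_{n+3\ell}=\xi_{n+5\ell}$. The first equality implies
$$|(\zeta_{n_{k+1}}-\zeta_n)(\xi-\xi_n)|\le2^{-2n-3\ell}\le2^{-m}.$$
Also $3n-10\ell\ge m$, because $n\ge11\ell$. So (16) gives
$$T_k-W_k=(\zeta_{n-5\ell}-\zeta_{n_{k-1}})(\xi-\xi_n)-\Gamma\,\frac{b+aw}{M-w}+(\zeta_n-\zeta_{n-5\ell})(\xi-\xi_{n+5\ell})+O(2^{-m}).$$

Record the colour-1 data up to $m$ and the colour-0 data up to $n-5\ell$. These determine $\Gamma$ and $w$ exactly, and the first term to within $O(2^{-m})$.

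In the second term, $|\Gamma|=2^{-(2n-5\ell)}$. The fraction lies in $[0,4]$ and takes at most $2^{4\ell+2}$ values. So this term needs $\min\{m-2n+5\ell,\ 4\ell\}+O(1)$ further bits.

In the third term, $|\xi-\xi_{n+5\ell}|\le2^{-n-5\ell}$. It is therefore enough to know $u\in[0,1)$ to within $2^{2n-m}$, which needs $(m-2n)_++O(1)$ further bits.

Up to $O(\log m)$, the total is
$$c_1(0,m)+c_0(0,n-5\ell)+\min\{m-2n+5\ell,\ 4\ell\}+(m-2n)_+ .$$
Every integer in $(n-5\ell,n]$ has colour 0. So if $m\le2n-\ell$, this total equals the left side of (18), and Lemma 9(2) applies again. If $m\ge2n-\ell$, the total equals
$$m-c_0(n,m)-\ell+(m-2n)_+=m-\lambda^k\big(X(60,t)+1-(t-120)_+\big)+O(\log m),$$
and Lemma 9(3) applies. This proves (17).

Let $A$ be the closure of $\bigcup_{j=0}^6e^{ij}A_0$. It is compact, and $A-A\supset S^1$ because $7>2\pi$. By (17), $\overline{\dim}_BA\le0.748$. ∎
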